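\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}

\begin{document}

\title[Periodicity of Tian's $\alpha_{m,k}^{\hat K}$-invariants]{Periodicity of Tian's $\alpha_{m,k}^{\hat K}$-invariants on group compactifications and Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

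\begin{abstract}
We determine, for every $k$, how Tian's $\alpha_{m,k}^{K\times K}$-invariant of a polarized compactification of a reductive group $G$ depends on $m$. The difference $m/\alpha^{K\times K}-m/\alpha^{K\times K}_{m,k}$ is periodic for $m\ge Ck$. The exponent of $Z(G)^0\cap[G,G]$ is a period, and it is optimal for every $G$. We prove analogous periodicity theorems for polarized spherical varieties, and for klt Fano varieties with an action of a compact group $\hat K$ such that $\alpha^{\hat K}<1$. Periodicity can fail when $\alpha^{\hat K}=1$, already on $\mathbb{CP}^4$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an ample line bundle $L$ on a projective manifold $M$ of dimension $n$, and a compact Lie group $\hat K$ acting holomorphically on $(M,L)$. Put $R_m=H^0(M,L^m)$ and fix a positively curved metric $h$ on $L$. A non-zero subspace $\Pi\subseteq R_m$ with basis $\{s_i\}$ and base ideal $\mathfrak b_\Pi$ has the threshold
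\begin{equation}\label{alphaPi}
\alpha^\Pi=\sup\Big\{a\ \Big|\ \int_M\Big(\sum_i|s_i|^2_{h^m}\Big)^{-\frac am}\omega_h^n<\infty\Big\}=m\cdot\lct(\mathfrak b_\Pi).
\end{equation}
Tian's invariant $\alpha^{\hat K}_{m,k}$ is the infimum of $\alpha^\Pi$ over the $\hat K$-invariant $\Pi\subseteq R_m$ of dimension $k$. For a non-abelian group there may be no such $\Pi$, so we also use $\alpha^{\hat K}_{m,\ge k}=\min_{j\ge k}\alpha^{\hat K}_{m,j}$. The two agree if $\hat K$ is abelian, in particular if it is trivial. By Demailly's theorem \cite[Appendix]{CS}, the $\alpha$-invariant of \cite{T87} is
\begin{equation}\label{demailly}
\alpha^{\hat K}(M,L)=\inf_m\alpha^{\hat K}_{m,\ge1}.
\end{equation}
If $M$ is only a klt projective variety, we take the right-hand sides of \eqref{alphaPi} and \eqref{demailly} as definitions. The following conjecture goes back to Tian \cite{T12} (see also \cite{LZ,JR}).

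\begin{conj}\label{conj}
For each $k$, the sequence $\alpha^{\hat K}_{m,k}$ is constant for large $m$.
\end{conj}

Birkar \cite[Theorem 1.7]{B2} showed that if $M$ is Fano, $L=K_M^{-1}$, $\hat K$ is trivial and $\alpha\le1$, then $\alpha_{m,1}=\alpha$ for all sufficiently divisible $m$.

Let $G\ne\{1\}$ be a connected complex reductive group with maximal compact subgroup $K$. A \emph{polarized compactification} of $G$ is a projective manifold $M\supseteq G$, to which the two-sided action of $G\times G$ extends and in which $G$ is open and dense, together with a linearized ample line bundle $L$. The main theorem of Li and Zhu is an analogue of Birkar's result for these manifolds.

\begin{theo}[{\cite[Theorem 1.3]{LZ}}]\label{LZthm}
On each polarized compactification of $G$, the equality $\alpha^{K\times K}_{m,1}=\alpha^{K\times K}$ holds for all multiples $m$ of some integer $m_0=m_0(M,L)$.
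\end{theo}

Li and Zhu also found toric counter-examples to Conjecture \ref{conj} with $k\ge2$. Jin and Rubinstein \cite{JR} pointed out that Theorem \ref{LZthm} leaves the conjecture open for $k=1$. They proved it for $k=1$ on toric Fano manifolds, and decided when it holds there for $k\ge2$. Jin \cite{J} then constructed a polarized surface with $\alpha_{m,1}=\frac18$ for even $m$ and $\alpha_{m,1}=\frac m{8m-1}$ for odd $m$. In general one has the estimate $\alpha_{m,1}=\alpha+O(1/m)$ of Blum and Jonsson \cite{BJ}; see \cite{JRT,P} for big line bundles. For the limit $\alpha^{\hat K}$ on group compactifications and spherical varieties we refer to \cite{Del,LZ,Y}.

In this paper we replace Conjecture \ref{conj} by an exact statement which covers all $k$ and all large $m$. Suppose that $\alpha=\alpha^{\hat K}(M,L)$ is finite, and define the \emph{defect} $d_k(m)\ge0$ by
\begin{equation}\label{defect}
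\alpha^{\hat K}_{m,k}=\frac{m}{m/\alpha-d_k(m)}.
\end{equation}
We set $d_k(m)=+\infty$ if $R_m$ has no invariant subspace of dimension $k$, and we put $d_{\ge k}(m)=\min_{j\ge k}d_j(m)$. Let $e(G)$ be the exponent of the finite group $Z(G)^0\cap[G,G]$. For example, $e(GL_r)=r$.

\begin{theo}\label{main}
Let $(M,L)$ be a polarized compactification of $G$, and let $\hat K=K\times K$ and $e=e(G)$.

(1) $\alpha^{K\times K}_{m,1}=\alpha^{K\times K}$ whenever $e$ divides $m$.

(2) There is a constant $C=C(M,L)$ such that
$$d_k(m+e)=d_k(m)\qquad\text{for all }k\ge1\text{ and all }m\ge Ck.$$

(3) Every $G$ with $e>1$ has a polarized compactification on which, for every $k$ and all large $m$, the numbers $d_k(m+1),\dots,d_k(m+e)$ are finite and pairwise distinct.
\end{theo}

Thus $m_0$ in Theorem \ref{LZthm} can be chosen to depend only on $G$, and its best value is $e(G)$. In particular, \emph{Conjecture \ref{conj} holds for $\alpha^{K\times K}_{m,1}$ on all polarized compactifications of $G$ if and only if $G$ is the direct product of a torus and a semisimple group.} Corollary \ref{criterion} decides the question for an individual $(M,L)$. The range in (2) has the optimal order in $k$, as $\mathbb{CP}^1$ shows.

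Periodicity is not special to the group $K\times K$. Case (a) of the next theorem includes the non-equivariant $\alpha_{m,k}$ of every polarized group compactification. Case (b) needs no large symmetry group, and includes every klt Fano variety with $\alpha^{\hat K}(M,-K_M)<1$.

\begin{theo}\label{general}
Let $M$ be a klt projective variety, $L$ an ample line bundle and $\hat K$ a compact Lie group acting on $(M,L)$, with $\alpha=\alpha^{\hat K}(M,L)<\infty$. Assume one of the following.

(a) $M$ is spherical under a connected reductive group $\mathbf G$, and $\hat K$ is trivial or is a maximal compact subgroup of $\mathbf G$.

(b) $-K_M-\alpha L$ is ample.

\noindent Then $\alpha\in\Q$, and there is an $N\in\N_+$ with $d_{\ge1}(N)=0$ such that for every $k$,
\begin{equation}\label{period}
d_{\ge k}(m+N)=d_{\ge k}(m)\qquad\text{for all large }m.
\end{equation}
If the identity component of $\hat K$ is abelian, \eqref{period} also holds for $d_k$. Moreover, $\alpha^{\hat K}_{m,\ge k}$ is eventually constant if and only if $d_{\ge\min(k,2)}(m)=0$ for a single $m$ prime to $N$.
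\end{theo}

For trivial $\hat K$ it follows that, in both cases, Conjecture \ref{conj} holds either for all $k\ge2$ or for none. Unlike in Theorem \ref{main}, the proof gives no bound on how large $m$ has to be.

In view of Birkar's theorem, one would like \eqref{period} to hold also for Fano varieties with $\alpha^{\hat K}=1$, or even whenever the infimum \eqref{demailly} is attained. This is false: ``ample'' cannot be weakened to ``nef'' in (b).

\begin{theo}\label{sharp}
(1) Let $(M,L)=(\mathbb{CP}^4,\mathcal O(1))$, and let $\hat K$ be generated by the diagonal unitary matrices and the cyclic shift of the coordinates. Then $\alpha^{\hat K}=\alpha^{\hat K}_{5,1}=5$, but
$$\alpha^{\hat K}_{m,5}-5\asymp m^{-2}\qquad(m\to\infty).$$
The same estimate holds for $\alpha^{\hat K}_{m,\ge k}$ for each $k\ge2$, and for $k=1$ when $5\nmid m$.

(2) There is a klt Fano fourfold $X$ such that, for the trivial group and the anticanonical polarization, $\alpha_{m,1}=\alpha=1$ and $1<\alpha_{m,2}\le1+O(m^{-2})$ for all $m$ with $mK_X$ Cartier.
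\end{theo}

In both examples the defects are positive and tend to zero, so they are not eventually periodic. We do not know an example as in (2) with $X$ smooth.

Section 2 expresses defects through valuations and computes them for monomial base ideals. Theorem \ref{main} is proved in Section 3. Sections 4 and 5 treat the two cases of Theorem \ref{general}; the main point there is a descending chain condition (DCC) for defects. Section 6 contains examples, including the proof of Theorem \ref{sharp}. Section 7 is an appendix on a known lemma from the theory of complements.

\section{Base ideals and their defects}

\subsection{Valuations}
Let $M$ be a klt projective variety, and let $\Val$ be the set of divisorial valuations over $M$, scaled to have log discrepancy $A(v)=1$. For $0\ne\Pi\subseteq R_m$ put $v(\Pi)=\min_{s\in\Pi}v(s)$. Then $m/\alpha^\Pi=\max_{v\in\Val}v(\Pi)$. The function $\Pi\mapsto\alpha^\Pi$ is lower semicontinuous and takes finitely many values on each Grassmannian. So the infimum defining $\alpha^{\hat K}_{m,k}$ is attained, unless it is taken over the empty set.

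Write $\tau=1/\alpha^{\hat K}(M,L)$, and set
$$g_v(\Pi)=m\tau-v(\Pi),\qquad d(\Pi)=\min_{v\in\Val}g_v(\Pi)=m\tau-m/\alpha^\Pi.$$
Thus $d_k(m)$ is the least value of $d(\Pi)$ on the invariant $k$-dimensional subspaces of $R_m$. For non-zero invariant subspaces $\Pi\subseteq R_m$ and $\Lambda\subseteq R_N$, we have
\begin{equation}\label{add}
0\le g_v(\Pi)\le m\tau,\qquad g_v(\Pi\Lambda)=g_v(\Pi)+g_v(\Lambda).
\end{equation}
Also $\dim\Pi\Lambda\ge\dim\Pi$, with equality if $\Lambda$ is a line. If $d(\Lambda)=0$, then a valuation with $g_v(\Lambda)=0$ gives
\begin{equation}\label{bounded}
d(\Pi\Lambda^j)\le m\tau\qquad\text{for all }j\ge0.
\end{equation}

We call an invariant $\Pi$ \emph{$N$-extendable} if there are $v\in\Val$ and an invariant $0\ne\Lambda\subseteq R_N$ with $g_v(\Pi)=d(\Pi)$ and $g_v(\Lambda)=0$. In this case
\begin{equation}\label{extend}
d(\Pi\Lambda)\le d(\Pi).
\end{equation}

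\subsection{Monomial base ideals}
Let $\tilde M\to M$ be a resolution, and $\sum E_i$ a simple normal crossing divisor on $\tilde M$ containing all exceptional divisors. Write $A_i$ for the log discrepancy of $E_i$ over $M$. Let $\Sigma$ be the set of probability vectors $w=(w_i)$ such that the $E_i$ with $w_i>0$ have a common point. For rational $w\in\Sigma$ there is a monomial valuation $v_w\in\Val$ with $v_w(E_i)=w_i/A_i$. The next lemma is the usual formula for the threshold of a monomial ideal.

\begin{lem}\label{monomial}
Let $\Pi\subseteq R_m$ satisfy $\mathfrak b_\Pi\mathcal O_{\tilde M}=\sum_j\mathcal O(-\sum_ia_{ij}E_i)$, and put $g_{ij}=m\tau-a_{ij}/A_i$. Then
\begin{equation}\label{game}
d(\Pi)=\min_{w\in\Sigma}\max_j\sum_iw_ig_{ij}.
\end{equation}
The minimum is attained at a rational $w$, and then $g_{v_w}(\Pi)=d(\Pi)$.
\end{lem}

\begin{proof}
For $v\in\Val$ we have $v(\Pi)=\min_j\sum_ia_{ij}v(E_i)$. The $E_i$ with $v(E_i)>0$ contain the centre of $v$. Since $(\tilde M,\sum E_i)$ is log canonical, $\sum A_iv(E_i)\le A(v)=1$, with equality for $v=v_w$. This gives \eqref{game}, because its right-hand side is the least value of finitely many linear programs whose data, apart from the constant $m\tau$, are rational.
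\end{proof}

\begin{lem}\label{vertex}
Let $\mathcal G$ be a finite set of non-negative affine functions on a convex polytope $\Delta$. There is an $\eta>0$ with the following property. Suppose that in Lemma \ref{monomial},
$$g_{ij}\ge m\gamma_i(y_j)-C_0\quad\text{and}\quad d(\Pi)+C_0<\eta m$$
for some $\gamma_i\in\mathcal G$, $y_j\in\Delta$ and $C_0\ge0$. If $w$ is a minimizer in \eqref{game}, then the $\gamma_i$ with $w_i>0$ vanish at a common vertex of $\Delta$.
\end{lem}

\begin{proof}
If a non-empty subset of $\mathcal G$ has no common zero in $\Delta$, its pointwise maximum has a positive minimum on $\Delta$. Take $\eta$ smaller than all these minima.

Let $S$ be the support of $w$. The minimax theorem for the matrix $(g_{ij})_{i\in S,j}$ gives a probability vector $(z_j)$ with $\sum_jz_jg_{ij}\ge d(\Pi)$ for all $i\in S$. The $w$-average of the left-hand sides is at most $d(\Pi)$, so all these inequalities are equalities. At $y=\sum z_jy_j$ we get $m\gamma_i(y)\le d(\Pi)+C_0<\eta m$ for $i\in S$. Hence these $\gamma_i$ have a common zero. Their common zero set is a face of $\Delta$, so it contains a vertex.
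\end{proof}

\section{Computation of $\alpha^{K\times K}_{m,k}$}

\subsection{The associated polytope}
We recall some standard facts from \cite[Section 2]{AK} and \cite[Chapter 6]{BK}. Let $\fM$ and $\fN$ be the character and cocharacter lattices of a maximal torus of $G$, let $r$ be their rank, and let $W$ be the Weyl group. After twisting the linearization by a character, which changes no invariant subspace, $L|_G$ has an invariant trivialization $s_0$. There is a full-dimensional $W$-invariant lattice polytope $P\subseteq\fM_{\mathbb R}$, with dominant part $P_+$, such that
$$R_m=\bigoplus_{\lambda\in mP_+\cap\fM}R_{m,\lambda}.$$
Here $R_{m,\lambda}$ is $s_0^m$ times the space of matrix coefficients of the irreducible representation $V_\lambda$. These summands are irreducible and pairwise non-isomorphic. So the $K\times K$-invariant subspaces are the sums $\Pi=\bigoplus_{\lambda\in I_\Pi}R_{m,\lambda}$, and $\dim\Pi=\sum_{\lambda\in I_\Pi}(\dim V_\lambda)^2$.

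Let $\tilde M\to M$ be a smooth projective toroidal compactification of $G$ dominating $M$. Its boundary $\sum E_i$ has simple normal crossings. The $E_i$ correspond to the primitive generators $u_i\in\fN$ of a smooth fan subdividing the antidominant chamber. The divisor of a highest weight vector consists of boundary components and colours, and no colour of $\tilde M$ contains an orbit. Hence the base ideal of $R_{m,\lambda}$ on $\tilde M$ is
\begin{equation}\label{baseideal}
\mathcal O\Big(-\sum_im\,l_i(\lambda/m)E_i\Big),\qquad l_i(y)=\ord_{E_i}(s_0)+\langle u_i,y\rangle.
\end{equation}

Let $\pi$ denote averaging over $W$, on $\fM_{\mathbb R}$ and on $\fN_{\mathbb R}$, and put
$$Q=\pi(P)=P\cap\fM_{\mathbb R}^W.$$
This is the face of $P_+$ on which all simple coroots vanish.

\begin{lem}\label{exponent}
$e(G)$ is the least $e\in\N_+$ with $e\pi(\fM)\subseteq\fM$, or equivalently with $e\pi(\fN)\subseteq\fN$. In particular, $e(G)p$ is a character of $G$ for every vertex $p$ of $Q$.
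\end{lem}

\begin{proof}
The character group of $G$ is $\fM^W$, and $\lambda$ and $\pi(\lambda)$ agree on the Lie algebra of $Z(G)^0$. So $j\pi(\lambda)\in\fM$ exactly when $j\lambda|_{Z(G)^0}$ extends to $G=Z(G)^0[G,G]$, that is, when $j\lambda$ is trivial on $Z(G)^0\cap[G,G]$. Every character of this finite group comes from $\fM$, which proves the first claim. The claim for $\fN$ follows by transposition. Finally, each vertex of $Q$ is the image of a vertex of $P$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1) and (2)}
For dominant $y$, the difference $y-\pi(y)$ is a non-negative combination of positive roots. Hence $l_i(y)\le l_i(\pi(y))$ on $P_+$. For invariant $\Pi\subseteq R_m$ and $\lambda\in I_\Pi$, \eqref{baseideal} gives
$$\frac1{\alpha^\Pi}\le\frac1{\alpha^{R_{m,\lambda}}}=\max_i\frac{l_i(\lambda/m)}{A_i}\le\max_i\max_Q\frac{l_i}{A_i}.$$
The last maximum is attained at a vertex $p_*$ of $Q$. If $e\mid m$, then $R_{m,mp_*}$ is an invariant line by Lemma \ref{exponent}, and for this line equality holds throughout. This proves (1). It also recovers the formula
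\begin{equation}\label{tau}
\tau=\max_i\max_Q\,l_i/A_i
\end{equation}
(cf. \cite{LZ,Del}). The affine functions $\gamma_i=\tau-l_i/A_i$ therefore satisfy
\begin{equation}\label{gamma}
\gamma_i(y)\ge\gamma_i(\pi(y))\ge0\qquad(y\in P_+).
\end{equation}
Put $\gamma_w=\sum w_i\gamma_i$. Lemma \ref{monomial} now reads
\begin{equation}\label{dgroup}
d(\Pi)=\min_{w\in\Sigma}\max_{\lambda\in I_\Pi}m\gamma_w(\lambda/m).
\end{equation}

\begin{lem}\label{up}
There is an $\eta>0$ with the following property. If $\Pi\subseteq R_m$ is invariant, $d(\Pi)<\eta m$, and $w$ is a minimizer in \eqref{dgroup}, then $\gamma_w$ vanishes at a vertex of $Q$. Consequently, $d_k(m)<\eta m$ implies $d_k(m+e)\le d_k(m)$.
\end{lem}

\begin{proof}
By \eqref{gamma}, Lemma \ref{vertex} applies to $\Delta=Q$, the points $\pi(\lambda)/m$ and $C_0=0$. It gives a vertex $p$ with $\gamma_w(p)=0$. Take $w$ rational and use \eqref{extend} for the line $\Lambda=R_{e,ep}$.
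\end{proof}

\begin{lem}\label{down}
There is a constant $C_1>e$ such that $d_k(m-e)\le d_k(m)$ whenever $m\ge C_1k$.
\end{lem}

\begin{proof}
We may assume that $d_k(m)=d(\Pi)$ for an invariant $\Pi\subseteq R_m$ of dimension $k$. Let $w$ be a minimizer in \eqref{dgroup}, and let $p_0$ be a vertex of $Q$ at which $\gamma_w|_Q$ is smallest.

Write $\lambda\in I_\Pi$ as $\sum t_pp$, where $p$ runs over the vertices of $P_+$, $t_p\ge0$ and $\sum t_p=m$. Every simple coroot takes a value less than $\dim V_\lambda\le k$ on $\lambda$. The sum of the simple coroots is positive at each vertex of $P_+$ outside $Q$. So these vertices have total weight at most $C_2k$, where $C_2$ depends only on $P_+$. Put $C_1=C_2+1+e\cdot\#\mathrm{Vert}(Q)$. If $m\ge C_1k$, we can choose a vertex $p=p(\lambda)$ of $Q$ with $t_p\ge ke$.

We define an injective map $\lambda\mapsto\lambda'$ from $I_\Pi$ to $(m-e)P_+\cap\fM$. First, if $p(\lambda)=p_0$, put $\lambda'=\lambda-ep_0$. Then treat the other weights one at a time. For $p=p(\lambda)\ne p_0$, the $k$ points
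$$\lambda-(j+1)ep+jep_0,\qquad 0\le j<k,$$
are distinct and lie in $(m-e)P_+\cap\fM$. Fewer than $k$ points have been used, so one of these can serve as $\lambda'$.

In both cases $\lambda'-\lambda$ is a character of $G$, so $\dim V_{\lambda'}=\dim V_\lambda$. With $j=0$ in the first case, we have
$$(m-e)\gamma_w\Big(\frac{\lambda'}{m-e}\Big)=m\gamma_w\Big(\frac\lambda m\Big)-e\gamma_w(p)-je\big(\gamma_w(p)-\gamma_w(p_0)\big)\le m\gamma_w\Big(\frac\lambda m\Big).$$
Thus $\bigoplus R_{m-e,\lambda'}$ has dimension $k$ and defect at most $d(\Pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Fix $k$ and a residue class modulo $e$ on which $d_k$ is not identically $+\infty$. By Lemma \ref{down}, the class contains an $m_1<C_1k$ with $d_k(m_1)<\infty$. Applying \eqref{bounded} to the line $R_{e,ep_*}$, we get
\begin{equation}\label{linear}
d_k(m)\le C_1\tau k
\end{equation}
for all $m\ge m_1$ in the class. Take $C>\max(C_1,C_1\tau/\eta)$. For $m\ge Ck$ in the class, Lemmas \ref{up} and \ref{down} give $d_k(m+e)\le d_k(m)\le d_k(m+e)$.
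\end{proof}

\begin{cor}\label{criterion}
Conjecture \ref{conj} holds for $\alpha^{K\times K}_{m,1}(M,L)$ if and only if, for some $i$, the face $Q_i=Q\cap\{\gamma_i=0\}$ is non-empty and its affine span meets $\fM$.
\end{cor}

\begin{proof}
By Theorem \ref{main} (1) and \eqref{dgroup}, the conjecture says that for each large $m$, some $mQ_i$ contains a lattice point $\lambda$. Suppose this holds for $m=1+je$, and let $p$ be a vertex of $Q_i$. Then $\lambda-jep$ is a lattice point in the affine span of $Q_i$. Conversely, if the affine span of the rational polytope $Q_i$ meets $\fM$, then $mQ_i$ meets $\fM$ for all large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (3)}
Since $e>1$, both $Z(G)^0$ and $[G,G]$ are non-trivial, so $r\ge2$. We construct a smooth toroidal $M$, so that $\tilde M=M$ and $A_i=1$, with two properties: exactly one $\gamma_i$ vanishes somewhere on $Q$, and $\tau$ has denominator $e$.

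For a line bundle $L=\mathcal O(\sum b_iE_i)$ and a maximal cone $\sigma$ of the fan, let $p_\sigma(L)\in\fM$ be the common zero of the functions $b_i+\langle u_i,\cdot\rangle$ with $u_i\in\sigma$. It is additive in $L$ and compatible with pull-back. If $L$ is ample, then $P$ is the convex hull of the $W$-orbits of the $p_\sigma(L)$, and $\max_Ql_i=\tau_P(u_i)$, where
$$\tau_P(u)=\max_{y\in\pi(P)}\langle u,y\rangle-\min_{y\in P}\langle u,y\rangle.$$
This function of $u$ is convex and positively homogeneous. It is positive for $u\ne0$, because $\pi(P)$ contains the barycentre of $P$.

\emph{Step 1: the fan.} Start with a smooth projective toroidal compactification $M_0$, an ample $L_0$ supported on its boundary with polytope $P_0$, and a maximal cone generated by a basis $u_1,\dots,u_r$ of $\fN$. By Lemma \ref{exponent}, the classes of the $\pi(u_j)$ in $\fN_\Q/\fN$ generate a group of exponent $e$.

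We choose $n_2,\dots,n_r\in\N$ such that the class of $\pi(u_*)$ has order $e$, where
$$u_*=u_1+n_2u_2+\dots+n_ru_r.$$
To do so, let $q$ be a prime power exactly dividing $e$. If $q$ divides the order of $\pi(u_1)$, require all $n_j\equiv0$ modulo $q$. Otherwise pick $j$ such that $q$ divides the order of $\pi(u_j)$, and require $n_j\equiv1$ and the others $\equiv0$ modulo $q$. The Chinese remainder theorem provides a solution.

Go from $u_1$ to $u_*$ by adding $u_2$ in $n_2$ steps, then $u_3$ in $n_3$ steps, and so on. Each step is the star subdivision of a two-dimensional cone, that is, the blow-up of the intersection of two boundary divisors. We obtain a smooth projective toroidal $f:M\to M_0$. Now increase $n_r$ by a large multiple of $e$. Since $\tau_{P_0}$ is convex and tends to infinity, $u_*$ becomes its unique maximizer among the generators of the fan of $M$.

\emph{Step 2: the polarization.} Choose $\lambda_1\in\fM$ such that $\langle\pi(u_*),\lambda_1\rangle$ has denominator $e$, and put $L_1=-\sum\langle u_i,\lambda_1\rangle E_i$. Choose $L'$ supported on the boundary with $eL'+L_1$ ample, and set
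$$L=ej\,f^*L_0+eL'+L_1,\qquad j\gg0.$$
Then $L$ is ample, and $P/(ej)\to P_0$ as $j\to\infty$. So $u_*$ is also the unique maximizer of $\tau_P$ among the generators. This is the first property. Every $p_\sigma(L)$ lies in $\lambda_1+e\fM$, so every vertex of $Q$ lies in $\pi(\lambda_1)+\fM$. By \eqref{tau}, $\tau\equiv\langle\pi(u_*),\lambda_1\rangle$ modulo $\Z$. This is the second property.

Fix $k$. Since $\dim Q=\dim Z(G)^0\ge1$, the polytope $mQ$ contains at least $k$ characters of $G$ for large $m$. So $d_k(m)$ is finite, and it is bounded by \eqref{linear}. By Lemma \ref{up} and the first property, for large $m$ the minimizer $w$ of an optimal $\Pi$ is concentrated on $u_*$. Hence $d_k(m)\in m\tau+\Z$. As $\tau$ has denominator $e$, this proves (3).\qed

\section{Spherical varieties case}

We first reduce Theorem \ref{general} to three properties.

\begin{lem}\label{reduction}
Suppose that

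(i) some invariant $\Lambda_0\subseteq R_N$ has defect zero.

\noindent Then $\alpha\in\Q$, and for each $k$, $d_{\ge k}(m)$ is bounded for large $m$. Suppose also that for each $k$ there is an $m_k$ such that

(ii) $d_{\ge k}(m)$ is attained by an $N$-extendable subspace for all $m\ge m_k$;

(iii) the set $\{d_{\ge k}(m)\mid m\ge m_k\}$ satisfies the DCC.

\noindent Then \eqref{period} and the last assertion of Theorem \ref{general} hold.
\end{lem}

\begin{proof}
We have $\alpha=N\lct(\mathfrak b_{\Lambda_0})\in\Q$. Boundedness follows from \eqref{bounded}, applied to $\Pi=R_m$ for $N$ consecutive large values of $m$. By (ii) and \eqref{extend}, $d_{\ge k}$ is eventually non-increasing on each residue class modulo $N$. By (iii) it is eventually constant there, which is \eqref{period}.

In particular $\alpha^{\hat K}_{m,\ge k}\to\alpha$. If this sequence is eventually constant, then $d_{\ge k}(m)=0$ for all large $m$. Conversely, let $\Pi\subseteq R_m$ be invariant with $d(\Pi)=0$, $\dim\Pi\ge\min(k,2)$ and $m$ prime to $N$. For $j\ge k$, the power $\Pi^j$ has defect zero and dimension at least $k$. The levels $jm$ meet every residue class infinitely often, so $d_{\ge k}$ vanishes eventually by \eqref{period}.
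\end{proof}

\begin{proof}[Proof of Theorem \ref{general} in case (a)]
Here $\hat K$ is connected, so the assertion about $d_k$ concerns abelian $\hat K$, for which $d_k=d_{\ge k}$. It suffices to check (i)--(iii).

After passing to a finite cover of $\mathbf G$, we may linearize $L$. Let $\mathbf B=\mathbf T\mathbf U$ be a Borel subgroup and $\Omega$ its open orbit in $M$. We use some basic facts from \cite{Tim}. A $\mathbf B$-eigensection in $R_m$ is determined up to a scalar by its weight $\lambda$. The points $\lambda/m$ lie in the moment polytope $\Delta$. There is an $N$ such that, for each vertex $p$ of $\Delta$, $R_N$ contains an eigensection $\sigma_p$ of weight $Np$.

For a prime divisor $E$ over $M$, the order of an eigensection along $E$ is additive in $(m,\lambda)$. So it equals $m\,l_E(\lambda/m)$ for an affine function $l_E$ on $\Delta$, with $Nl_E(p)\in\N$ at the vertices. Put $\gamma_E=\tau-l_E/A(E)$. We shall prove (i) together with the following claim.

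\smallskip
\emph{Claim. For fixed $k$, each finite $d_{\ge k}(m)$ is attained by a subspace as in Lemma \ref{monomial}, with at most $k$ indices $j$, such that}
\begin{equation}\label{entries}
g_{ij}\in\tfrac1{N'}\N,\qquad g_{ij}\ge m\gamma_{E_i}(y_j)-C_0,\qquad y_j\in\Delta.
\end{equation}
\emph{Here $N'$ and $C_0$ do not depend on $m$, and the $\gamma_{E_i}$ belong to a fixed finite set of non-negative functions on $\Delta$. Moreover, for each vertex $p$ there is an invariant $\Lambda_p\subseteq R_N$ whose base ideal on $\tilde M$ is $\mathcal O(-\sum Nl_{E_i}(p)E_i)$.}
\smallskip

\emph{Case 1: $\hat K$ is maximal compact.} A minimizing $\Pi$ can be shrunk until it has at most $k$ irreducible summands, with highest weights $my_j$. Let $\tilde M$ be a smooth projective toroidal resolution with boundary $\sum E_i$. As in \eqref{baseideal}, the base ideal of the $j$-th summand is $\mathcal O(-\sum ml_{E_i}(y_j)E_i)$. Let $\Lambda_p$ be the module generated by $\sigma_p$. As in Section 3.2, $\tau=\max_i\max_\Delta l_{E_i}/A_i$, and some $\Lambda_p$ has defect zero. This gives (i), and the Claim with $C_0=0$.

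\emph{Case 2: $\hat K$ is trivial.} The minimizers of $\alpha^\Pi$ form a closed $\mathbf B$-stable subset of the Grassmannian. By Borel's fixed point theorem we may take $\Pi$ to be $\mathbf B$-stable of dimension $k$; the toric form of this reduction is used in \cite{CS,BJ}. Eigensections have no zeros on $\Omega$. So for $k=1$, a single log resolution of $M\setminus\Omega$ shows as above that one of the lines $\Lambda_p=\C\sigma_p$ has defect zero. This is (i). By \eqref{add} for these lines, every $\gamma_E$ is non-negative on $\Delta$.

Take a basis $s_1,\dots,s_k$ of $\Pi$ consisting of $\mathbf T$-eigenvectors. Any product of $k$ positive root vectors kills $\Pi$. Applying to $s_j$ a longest product that does not kill it, we get a $\mathbf B$-eigensection $s_j'$, say of weight $my_j$. The function $f_j=s_j/s_j'$ is regular on $\Omega$ and is killed by all products of $k$ positive root vectors. Its weight is minus a sum of fewer than $k$ positive roots.

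All functions with these properties lie in one finite-dimensional space $V$. Indeed, let $V(t,\mu)$ be the space of regular functions on $\Omega$ of weight $\mu$ that are killed by all products of $t$ positive root vectors. Since $\Omega$ is an orbit, $\dim V(1,\mu)\le1$. The root vectors map $V(t,\mu)$ to $\bigoplus_{\beta>0}V(t-1,\mu+\beta)$ with kernel $V(1,\mu)$. So $\dim V(t,\mu)<\infty$ by induction.

Fix an effective Cartier divisor $D_0$ whose support contains $M\setminus\Omega$ and such that $V\subseteq H^0(M,D_0)$. Then
$$D=D_0+\sum_j\big(D_0+\mathrm{div}f_j\big)$$
belongs to the fixed linear system $|(k+1)D_0|$. Resolve the generic member of this family, spread out, and use Noetherian induction. This gives a constant $C'$ such that $(M,D)$ has a log resolution on which $A_i\le C'$ and $\ord_{E_i}D\le C'$, where the $E_i$ are the exceptional divisors and the components of the strict transform of $D$.

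The pull-backs of the divisors of $s_j$ and $\sigma_p$ are supported on $\sum E_i$, and $\ord_{E_i}f_j\le C'$. The $A_i$ are positive and their denominators divide the Cartier index of $K_M$, so they range over a finite set. The numbers $g_{ij}=m\tau-\ord_{E_i}(s_j)/A_i$ are non-negative by \eqref{add}, and \eqref{entries} follows. Finally, the integers $Nl_{E_i}(p)$ lie in $[0,N\tau C']$, so only finitely many $\gamma_{E_i}$ occur. The Claim is proved.

\smallskip
Since $d_{\ge k}(m)$ is bounded, Lemma \ref{vertex} applies for large $m$. It gives a vertex $p$ with $g_{v_w}(\Lambda_p)=0$, which proves (ii).

By \eqref{game}, $d_{\ge k}(m)$ is the minimax value of a matrix with at most $n$ rows, at most $k$ columns and entries in $\frac1{N'}\N$. By Dickson's lemma, any infinite sequence of such matrices has a term that is entrywise at least as large as an earlier term of the same size. The minimax value is monotone in the entries. This proves (iii).
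\end{proof}

\section{Fano varieties case}

In this section we prove Theorem \ref{general} in case (b). As in Birkar's proof of \cite[Theorem 1.7]{B2}, we extract divisors that compute a threshold and use bounded complements (see also \cite{BLX}). The additional step is to realize the inverse of the defect, up to a fixed factor, as a coefficient of a log Calabi--Yau pair.

\subsection{Calabi--Yau pairs}
A normal projective variety $Y$ is of \emph{Fano type} if $(Y,\Delta_Y)$ is klt and $-(K_Y+\Delta_Y)$ is ample for some $\Delta_Y\ge0$. A \emph{Calabi--Yau pair} is a log canonical (lc) pair $(Y,\Gamma)$ with $\Gamma\ge0$ and $K_Y+\Gamma\sim_\Q0$. We use two consequences of \cite[Corollaries 1.3.2 and 1.4.3]{BCHM}.

First, a $\Q$-factorial variety of Fano type is a Mori dream space. Its pseudo-effective cone is rational polyhedral, its nef $\Q$-divisors are semiample, and the minimal model program (MMP) of any $\mathbb R$-divisor can be run and terminates. Being of Fano type, and being a Calabi--Yau pair, are preserved by such an MMP and by restriction to a general fibre of a contraction.

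Second, let $(Y,\Gamma)$ be a Calabi--Yau pair with $Y$ of Fano type. Any finite set of its lc places can be \emph{extracted}: there is a birational morphism to $Y$ from a $\Q$-factorial variety of Fano type whose exceptional divisors are exactly the exceptional ones among these places. To see this, apply \cite[Corollary 1.4.3]{BCHM} to the klt pair $(Y,(1-t)\Gamma+t\Delta_Y)$ for small $t>0$.

The next lemma is known; compare \cite{B1} and the ACC for $\mathbb R$-complementary thresholds in \cite{HLS}. We derive the form that we need in the Appendix.

\begin{lem}\label{round}
Let $I\subseteq[0,1]$ be a finite set containing $1$. There is a rational $\epsilon=\epsilon(n,I)\in(0,1)$ with the following property. Let $Y$ be $\Q$-factorial, of Fano type and of dimension at most $n$. Let $B$ be a divisor with coefficients in $I$, and suppose that there is a Calabi--Yau pair $(Y,\Gamma)$ with $\Gamma\ge(1-\epsilon)B$.

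(1) A $-(K_Y+B)$-MMP ends with an lc pair $(Y',B')$ such that $-(K_{Y'}+B')$ is nef. In particular, $-(K_Y+B)$ is pseudo-effective.

(2) If $I\subseteq\Q$, there is an $N_0=N_0(n,I)$ such that $N_0B$ is integral and $|-N_0(K_Y+B)|\ne\emptyset$.
\end{lem}

\begin{lem}\label{segment}
Let $I\subseteq\Q$ and $\epsilon$ be as above. Let $(F,B)$ be a Calabi--Yau pair with coefficients in $I$, where $F$ is of Fano type and $\dim F\le n$. Let $B_1\ge0$ be a $\Q$-divisor with $K_F+B_1\sim_\Q0$, and put $B_t=(1-t)B+tB_1$. If $(F,B_t)$ is lc for some $t\in(0,1]$, then $(F,B_\epsilon)$ is lc.
\end{lem}

\begin{proof}
The $t\in[0,1]$ for which $(F,B_t)$ is lc form an interval $[0,t_0]$ with $t_0>0$ rational. Suppose $t_0<\epsilon$. Then some prime divisor $S$ over $F$ has a log discrepancy $a(t)$ with respect to $(F,B_t)$ that vanishes at $t_0$ and is negative for $t>t_0$. As $a(t)$ is affine, $a(0)>0$.

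Extract the lc place $S$ of $(F,B_{t_0})$ by $Y\to F$. Let $B_Y$ be the strict transform of $B$, with the coefficient of $S$ set equal to $1$. The crepant pull-back of $B_{t_0}$ is at least $(1-\epsilon)B_Y$. By Lemma \ref{round}, $-(K_Y+B_Y)\sim_\Q-a(0)S$ is pseudo-effective, which is absurd.
\end{proof}

\subsection{Linear systems with nearly minimal threshold}

\begin{prop}\label{fano}
Suppose that $-K_M-\alpha L$ is ample. There are $\delta>0$ and $N\in\N_+$ such that every invariant $\Pi$ with $\alpha^\Pi\le\alpha+\delta$ is $N$-extendable, and the defects of all these $\Pi$ form a DCC set.
\end{prop}

\begin{proof}
Note that $-K_M$ is ample. Choose a rational $a_1>\alpha$ with $-K_M-a_1L$ ample. Choose an integer $q>a_1$ such that $qK_M$ is Cartier, $qa_1\in\Z$, and $qL$ and $q(-K_M-a_1L)$ are very ample. Put
$$b=a_1-\alpha,\qquad I=\{1,1/q,b/q\},\qquad\epsilon=\epsilon(n,I),\qquad\delta=\epsilon b.$$

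\emph{Step 1: a model attached to $\Pi$.} Let $\Pi\subseteq R_m$ be invariant with $a=\alpha^\Pi\le\alpha+\delta$. Such subspaces exist by \eqref{demailly}. Put $c=\lct(\mathfrak b_\Pi)=a/m$. On a $\hat K$-equivariant log resolution of $(M,\mathfrak b_\Pi)$, let $E_1,\dots,E_s$ be all the prime divisors with $c\ord_{E_i}(\Pi)=A_i$. The group $\hat K$ permutes them.

Let $qD$ be the sum of $q$ general members of $\Pi$. Let $q\Theta\in|q(-K_M-a_1L)|$ and $qH\in|qL|$ be general. By Bertini's theorem on the resolution, $(M,\Theta+(a_1-a)H+cD)$ is a Calabi--Yau pair, and the $E_i$ are lc places of it. Extract them by $\mu:Y\to M$ and put $E=\sum E_i$. We keep the names $\Theta$ and $H$ for the pull-backs, and set $D_Y=\mu^*D-\sum\ord_{E_i}(\Pi)E_i$.

The divisors $E,\Theta,H,D_Y$ are effective and no two have a common component. Moreover $q\Theta$ and $qH$ are reduced, and $qD_Y$ is integral. Set
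$$\Gamma=E+\Theta+(a_1-a)H+cD_Y,\qquad B=E+\Theta+bH.$$
Then $(Y,\Gamma)$ is a Calabi--Yau pair, $B$ has coefficients in $I$, and $\Gamma\ge(1-\epsilon)B$. So Lemma \ref{round} applies. Since $K_Y+E=\mu^*K_M+\sum A_iE_i$, we have
\begin{equation}\label{class}
-(K_Y+B)\sim_{\mathbb R}\alpha\mu^*L-\sum A_iE_i.
\end{equation}

\emph{Step 2: extendability.} For $l\in\N_+$ and $t>0$, the space
$$\Lambda(l,t)=\{\sigma\in R_l\mid\ord_{E_i}(\sigma)\ge lA_i/t\text{ for all }i\}$$
is $\hat K$-invariant. If it is non-zero, its threshold \eqref{alphaPi} is at most $t$. Hence it is zero for $t<\alpha$. As bigness is an open condition, the class \eqref{class} is not big. It is pseudo-effective by Lemma \ref{round}. Since $\mu^*L$ is big, $\alpha$ is the least $t$ for which $t\mu^*L-\sum A_iE_i$ lies in the rational polyhedral cone of pseudo-effective classes. Thus $\alpha\in\Q$ and $I\subseteq\Q$.

Replace $N_0(n,I)$ by a multiple $N_0$ such that $N_0/q$, $N_0a_1/q$ and $N_0\alpha/q$ are integers, and put $N=N_0\alpha$. This number does not depend on $\Pi$. We have
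$$-N_0(K_Y+B)\sim N\mu^*L-N_0\sum A_iE_i,$$
so $\Lambda=\Lambda(N,\alpha)\ne0$ by Lemma \ref{round} (2). The valuation $v=\ord_{E_1}/A_1$ satisfies $g_v(\Pi)=d(\Pi)$ and $g_v(\Lambda)\le0$. By \eqref{add}, $g_v(\Lambda)=0$. Thus $\Pi$ is $N$-extendable.

\emph{Step 3: the defect as a coefficient.} Suppose $d=d(\Pi)>0$. From $d=m/\alpha-m/a$ we get
$$a-\alpha=\alpha cd.$$
Let $(Y',B')$ be as in Lemma \ref{round} (1). The divisor $-(K_{Y'}+B')$ is semiample and not big. So it defines a contraction whose general fibre $F$ has positive dimension and is of Fano type. A subscript $F$ will denote push-forward to $Y'$ followed by restriction to $F$. Both
$$B_F=E_F+\Theta_F+bH_F\quad\text{and}\quad\Gamma_F=E_F+\Theta_F+(b-\alpha cd)H_F+cD_F$$
define Calabi--Yau pairs on $F$. The coefficients of $B_F$ lie in $I$, $qD_F$ is integral, and no two of the four divisors have a common component. Subtracting, we find
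$$D_F\sim_\Q\alpha d\,H_F.$$
Since $H$ is big, so is $H_F$. Hence $D_F\ne0$.

Put $B_1=E_F+\Theta_F+\frac b{\alpha d}D_F$. Then $K_F+B_1\sim_\Q0$, and $\Gamma_F=(1-t)B_F+tB_1$ for $t=\alpha cd/b\in(0,\epsilon]$. By Lemma \ref{segment},
\begin{equation}\label{cy}
\Big(F,\ E_F+\Theta_F+(1-\epsilon)bH_F+\frac{\epsilon b}{\alpha d}D_F\Big)
\end{equation}
is a Calabi--Yau pair. The level $m$ no longer appears in its coefficients.

\emph{Step 4: the DCC.} Suppose that $d^{(1)}>d^{(2)}>\cdots$ are defects of subspaces as in Step 1. They are all positive. Each coefficient of the corresponding pairs \eqref{cy} is $1$, $1/q$, $(1-\epsilon)b/q$, or a number
$$\frac{\epsilon b}{\alpha q}\cdot\frac i{d^{(j)}}\le1,\qquad i\in\N_+.$$
The $j$-th pair has at least one coefficient of the last kind. Since $d^{(j)}\le d^{(1)}$, only finitely many $i$ occur. So the coefficients form an infinite set, contained in a finite union of non-decreasing sequences. This set satisfies the DCC, contradicting the global ACC theorem (Theorem \ref{cited} (2)).
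\end{proof}

\begin{proof}[Proof of Theorem \ref{general} in case (b)]
The existence of one extendable subspace gives (i) of Lemma \ref{reduction}. Hence $d_{\ge k}(m)$ is bounded, and the minimizing subspaces satisfy $\alpha^\Pi\le\alpha+\delta$ for large $m$. Proposition \ref{fano} now gives (ii) and (iii).

Suppose that the identity component $\hat K^0$ is abelian, of index $\nu$. An invariant $\Lambda\subseteq R_N$ with $g_v(\Lambda)=0$ contains a $\hat K^0$-eigenvector. The product of its translates by coset representatives spans an invariant line in $\Lambda^\nu$, on which $g_v$ vanishes. So after replacing $N$ by $\nu N$, we may use lines in \eqref{bounded} and \eqref{extend}. Multiplication by a line preserves dimension. Hence the same argument applies to $d_k$ on each residue class where it is not identically $+\infty$.
\end{proof}

\section{Examples}

Example \ref{gl2} illustrates Theorem \ref{main}. Examples \ref{p4} and \ref{quot} prove Theorem \ref{sharp}.

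\begin{ex}\label{gl2}
Take the smooth toroidal Fano compactification of $GL_2(\C)$ in \cite[Example 5.2]{LZ}, with $L=K_M^{-1}$. Here $e=2$, and $P_+$ is cut out in $\{x\ge y\}$ by
$$l_1=1+x+y,\qquad l_2=1-x-y,\qquad l_3=2-x.$$
So $Q=\{(x,x)\mid|x|\le\frac12\}$ and $\tau=\frac52$. Only $\gamma_3=x+\frac12$ has a zero on $Q$. By Lemma \ref{up}, for large $m$ the defect of an optimal $\Pi$ is the largest value of $t=x+\frac m2$ on $I_\Pi$. The weights with a given $t\ge0$ contribute summands of dimensions $1^2,2^2,\dots,(2t+1)^2$. For large $m$ this gives
$$\begin{array}{c|cccc}
k&1&2&3&4\\ \hline
d_k(m),\ m\text{ even}&0&1&2&1\\
d_k(m),\ m\text{ odd}&1/2&3/2&5/2&1/2
\end{array}$$
In particular $\alpha^{K\times K}_{m,1}=\frac{2m}{5m-1}$ for large odd $m$. Since $d_k(m)\in\frac m2+\Z$ for large $m$, Conjecture \ref{conj} fails here for every $k$.
\end{ex}

\begin{ex}\label{p4}
Let $(M,L,\hat K)$ be as in Theorem \ref{sharp} (1), and let $\sigma$ be the cyclic shift. An invariant subspace of $R_m$ is a sum of spaces
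$$\Pi_b=\mathrm{Span}\{x^{\sigma^jb}\mid0\le j\le4\},\qquad b\in\N^5,\quad\textstyle\sum b_i=m.$$
We apply Lemma \ref{monomial} to the coordinate hyperplanes, so that $\Sigma$ is the boundary of the standard simplex. For $w\in\Sigma$, the five numbers $\theta_j=\frac m5-\langle w,\sigma^jb\rangle$ have sum zero, and they vanish if all $b_i$ are equal. Hence $\tau=\frac15$, the line spanned by $x_0\cdots x_4$ has defect zero, and $d(\Pi_b)=\min_w\max_j\theta_j$.

Put $\zeta=\exp(2\pi\sqrt{-1}/5)$, $b(t)=\sum b_it^i$ and $w(t)=\sum w_it^i$. Parseval's identity gives
\begin{equation}\label{parseval}
\big(\max_j\theta_j\big)^2\asymp\sum_j\theta_j^2=\frac25\Big(|w(\zeta)b(\zeta)|^2+|w(\zeta^2)b(\zeta^2)|^2\Big).
\end{equation}
The map $w\mapsto(w(\zeta),w(\zeta^2))$ sends $\Sigma$ onto the boundary of a simplex in $\C^2$ with $0$ in its interior.

If the $b_i$ are not all equal, then $b(\zeta)$ is a non-zero algebraic integer, so its norm $|b(\zeta)b(\zeta^2)|^2$ is at least $1$. Both $|b(\zeta)|$ and $|b(\zeta^2)|$ are at most $m$, hence both are at least $1/m$. By \eqref{parseval}, every invariant subspace other than $\C(x_0\cdots x_4)^{m/5}$ has defect at least $c_0/m$, for an absolute constant $c_0>0$.

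For the upper bound, let $\xi\in\Z[\zeta]$ satisfy $\xi\equiv m$ modulo $1-\zeta$. There is a unique $b\in\Z^5$ with $\sum b_i=m$ and $b(\zeta)=\xi$. By Fourier inversion,
$$5b_i\ge m-2|b(\zeta)|-2|b(\zeta^2)|.$$
Let $\phi$ be the golden ratio. The unit $u=(\zeta+\zeta^{-1})^4=\phi^{-4}$ is congruent to $1$ modulo $1-\zeta$, and its conjugate is $\phi^4$. For large $m$, take the largest $l$ with $20k\phi^{4l}\le m$. Let $\xi=tu^l$, where $1\le t\le5k$ and $t\equiv m$ modulo $5$. We get $k$ different five-dimensional spaces $\Pi_b$ with $|b(\zeta)|=O(1/m)$. Choose $w\in\Sigma$ with $w(\zeta^2)=0$. By \eqref{game} and \eqref{parseval}, each of these spaces, and also their sum, has defect $O(1/m)$.

Since $\alpha^\Pi-5=5\alpha^\Pi d(\Pi)/m$, Theorem \ref{sharp} (1) follows.
\end{ex}

\begin{ex}\label{quot}
We keep the notation of Example \ref{p4}. Let $N_0=N_0(4,\{1\})$ be as in Lemma \ref{round}. Choose a prime $p>(5N_0)^4$ with $p\equiv1$ modulo $5$, an integer $z$ of order $5$ modulo $p$, and a primitive $p$-th root of unity $\omega$. Let $\Phi\subseteq SL_5(\C)$ be the group of order $5p$ generated by $\sigma$ and $\mathrm{diag}(\omega^{z^i})_{0\le i\le4}$. Each of its non-trivial elements has five distinct eigenvalues. So $X=\mathbb{CP}^4/\Phi$ is a klt Fano variety, the quotient map is \'etale outside a finite set, and
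$$H^0(X,-mK_X)=\C[x_0,\dots,x_4]_{5m}^\Phi.$$
In particular, thresholds on $X$ can be computed on $\mathbb{CP}^4$.

A monomial $x^b$ is fixed by the diagonal generator if and only if $b(\zeta)$ lies in the kernel of $\Z[\zeta]\to\Z/p$, $\zeta\mapsto z$. In that case $p$ divides the norm of $b(\zeta)$, which is at most $(\sum b_i)^4$. By the choice of $p$, the only member of $|-N_0K_X|$ is therefore $N_0\partial$, where $\partial=\{x_0\cdots x_4=0\}/\Phi$.

Let $\Pi\subseteq H^0(X,-mK_X)$ have $a=\alpha^\Pi\le1$, and let $E$ be a divisor computing its threshold. As in Step 1 of Proposition \ref{fano}, $E$ is an lc place of a Calabi--Yau pair on $X$. Extract it and apply Lemma \ref{round} (2) with $B=E$. We get a member of $|-N_0K_X|$ of order at least $N_0A(E)$ along $E$. So $E$ is an lc place of $(X,\partial)$.

A divisor over $\mathbb{CP}^4$ lying above $E$ is then an lc place of the sum of the coordinate hyperplanes. Hence it is a toric valuation $v_w$ with $w\in\Sigma$, and $v_w(\Pi)=m/a\ge m$. An invariant polynomial that contains $x^b$ contains all $x^{\sigma^jb}$. If the $b_i$ are not all equal, its value under $v_w$ is less than $m$ by \eqref{parseval}. Thus $\Pi=\C(x_0\cdots x_4)^m$, whose threshold is $1$. This proves that $\alpha_{m,1}=\alpha=1$ and $\alpha_{m,2}>1$.

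Finally, for large $m$ take $b$ with $\sum b_i=5m$ and $b(\zeta)=5pu^l$, where $l$ is the largest integer with $4p\phi^{4l}\le m$. Then $b\in\N^5$, and $(x_0\cdots x_4)^m$ and $\sum_jx^{\sigma^jb}$ span a pencil on $X$. On $\mathbb{CP}^4$ this pencil lies in $\C(x_0\cdots x_4)^m\oplus\Pi_b$, which has defect $O(1/m)$ as in Example \ref{p4}. Hence $\alpha_{m,2}\le1+O(m^{-2})$. This proves Theorem \ref{sharp} (2).
\end{ex}

\section{Appendix: Proof of Lemma \ref{round}}

We use the following results of Hacon--McKernan--Xu and of Birkar.

\begin{theo}\label{cited}
Fix $n$ and a DCC set $J\subseteq[0,1]$. All varieties below have dimension at most $n$, and all divisors $B$ have coefficients in $J$.

(1) \cite[Theorem 1.1]{HMX} The thresholds $\lct(Y;B)$, with $Y$ klt and $B$ $\mathbb R$-Cartier, satisfy the ascending chain condition.

(2) \cite[Theorem 1.5]{HMX} The coefficients of the projective lc pairs $(Y,B)$ with $K_Y+B\equiv0$ lie in a finite subset of $J$.

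(3) \cite[Theorem 1.7]{B1} If $J\subseteq\Q$ is finite, there is an $N_0$ with $N_0J\subseteq\Z$ such that $|-N_0(K_Y+B)|\ne\emptyset$ whenever $(Y,B)$ is lc, $Y$ is of Fano type and $-(K_Y+B)$ is nef.
\end{theo}

\begin{proof}[Proof of Lemma \ref{round}]
By Theorem \ref{cited} (1), for small $\epsilon$ no threshold of a divisor with coefficients in $I$ lies in $[1-\epsilon,1)$.

For small $\epsilon$ there is also no projective lc pair $(F,tB_F)$ with $\dim F\le n$ and $K_F+tB_F\equiv0$, where $t\in[1-\epsilon,1)$ and $B_F\ne0$ has coefficients in $I$. Otherwise there would be such pairs with $t_j$ strictly increasing to $1$. This contradicts Theorem \ref{cited} (2) for $J=\bigcup_jt_jI$. Fix a rational $\epsilon$ with both properties.

Run a $-(K_Y+B)$-MMP $Y\dashrightarrow Y'$, and denote push-forwards by primes. Since $(Y',\Gamma')$ is a Calabi--Yau pair, $(Y',(1-\epsilon)B')$ is lc. By the first property, $(Y',B')$ is lc.

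Suppose that the MMP ends with a Mori fibre space. Then $K_{Y'}+B'$ is relatively ample. On the other hand, $K_{Y'}+(1-\epsilon)B'$ is $\mathbb R$-linearly equivalent to minus an effective divisor, so it has non-positive degree on a general curve in a fibre. The relative Picard number is one. Hence on a general fibre $F$ we have $B'|_F\ne0$ and $K_F+tB'|_F\equiv0$ for some $t\in[1-\epsilon,1)$. This contradicts the second property. So $-(K_{Y'}+B')$ is nef, which proves (1).

The MMP preserves the sections of $-N_0(K_Y+B)$. Thus (2) follows from Theorem \ref{cited} (3), applied to $(Y',B')$.
\end{proof}

\end{document}
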